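# A quadratic invariant for Hopf bands in arborescent Hopf plumbings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misev proved that the positive Hopf plumbing along a tree contains finitely many homology classes of Hopf bands exactly when the tree is spherical. He also proved that these classes form infinitely many monodromy orbits when the tree is hyperbolic and the boundary is a knot. We give a short proof by elementary linear algebra, which also removes the knot hypothesis. The orbits are told apart by the number $q(x+Mx)$, where $q$ is the Seifert quadratic form and $M$ is the monodromy.

## 1. Introduction

Let $T$ be a finite plane tree with $n$ vertices. Let $S_T\subset S^3$ be the surface obtained by taking one positive Hopf band for each vertex and plumbing the bands according to the edges. The suitably oriented cores $e_1,\dots,e_n$ form a basis of $H_1(S_T;\mathbb Z)=\mathbb Z^n$. In this basis the Seifert quadratic form is

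$$q(x)=-\operatorname{lk}(x,x^+)=\sum_i x_i^2-\sum_{\text{edges }ij}x_ix_j .$$

As in [M2, §3], the tree is *spherical* if $q$ is positive definite, *affine* if $q$ is positive semidefinite but not definite, and *hyperbolic* if $q$ is indefinite.

Let $C_1(S_T)\subset\mathbb Z^n$ be the set of homology classes of positive Hopf bands in $S_T$. These are the classes $x$ with $q(x)=1$ that are represented by an oriented simple closed curve in $S_T$ which is unknotted in $S^3$.

**Theorem.** *Let $T$ be a finite plane tree.*

1. *$C_1(S_T)$ is finite if and only if $T$ is spherical.*
2. *If $T$ is hyperbolic, then $C_1(S_T)$ consists of infinitely many orbits of the monodromy. More precisely, some line in $\mathbb R^n$ contains infinitely many elements of $C_1(S_T)$ and meets each orbit at most twice.*

**Previous work.** Misev [M2] proved part 1, and the first assertion of part 2 when $\partial S_T$ is a knot. (We refer throughout to the arXiv version.) I know of no other proof of his theorem. His argument has three steps.

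- He finds a linearly growing sequence of Hopf bands carried by an affine subtree. This uses the list $\tilde D_n,\tilde E_6,\tilde E_7,\tilde E_8$ of affine trees and a computation with powers of the monodromy for each type.
- He shows that the monodromy of the whole surface has no nontrivial Jordan block with eigenvalue on the unit circle. This uses Levine–Tristram signatures, ideas of Feller and Liechti, and a theorem of Liechti counting the zeros of the Alexander polynomial on the unit circle. The knot hypothesis enters here.
- He deduces that each orbit is bounded or grows exponentially, and concludes by a counting argument.

**What is new.** We keep Misev's idea of taking the Hopf bands from an affine subtree. The second and third steps are replaced by one inequality for the invariant $Q(x)=q(x+Mx)$, given in Lemma 3. It needs no signatures, Alexander polynomials or growth rates, and no information on the spectrum of the whole monodromy. It applies to any number of boundary components, and it gives the bound of two points per orbit.

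The first step is done without a list of trees or any case analysis (Lemmas 1 and 2). The algebra in these two lemmas is classical, and we prove both in full.

## 2. The Seifert matrix and the monodromy

Let $V_{ij}=\operatorname{lk}(e_i,e_j^+)$ be the Seifert matrix. By construction $V_{ii}=-1$, and $V_{ij}=0$ for distinct non-adjacent $i,j$. For an edge $ij$, one of $V_{ij},V_{ji}$ is $0$ and the other is $\pm1$. Since $T$ is a tree, we can orient the cores so that all these signs are $+$.

Put $E=-V^\top$ and $A=E+E^\top$. Then $E=I-N$, where $N$ is the adjacency matrix of an orientation of $T$. An oriented tree has no directed cycles, so $N$ is nilpotent and

$$E^{-1}=I+N+N^2+\cdots\ \ge\ I\quad\text{entrywise}. \tag{1}$$

We have $q(x)=x^\top Ex=\tfrac12x^\top Ax$. Writing $j\sim i$ for adjacency,

$$(Ax)_i=2x_i-\sum_{j\sim i}x_j,\qquad q(x\pm e_i)=q(x)+1\pm(Ax)_i . \tag{2}$$

We use three standard topological facts.

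**(a)** A plumbing of fibre surfaces is a fibre surface [St], so $S_T$ is one. Its monodromy acts on homology by $M=V^{-\top}V=E^{-1}E^\top$. Indeed, the fibration carries $y^+$ to $(My)^-$ in the complement of $S_T$, so $x^\top Vy=x^\top V^\top My$ for all $x,y$. (The opposite convention gives $M^{-1}$, which has the same orbits.) Thus

$$I+M=E^{-1}A. \tag{3}$$

**(b)** The monodromy is induced by an isotopy of $S^3$, so it preserves framings and knot types. Hence $M$ preserves $q$ and $C_1(S_T)$.

**(c)** If $T'\subset T$ is a subtree, the Hopf bands at its vertices form a subsurface $S_{T'}\subset S_T$. Extending vectors by zero therefore gives $C_1(S_{T'})\subset C_1(S_T)$. The form $q'$ and the matrix $A'$ of $T'$ are the restrictions of $q$ and $A$ to the coordinates in $T'$.

## 3. The proof

**Lemma 1 (an affine subtree).** *If $T$ is not spherical, it has a subtree $T'$ such that $q'$ is positive semidefinite and $\ker A'=\mathbb Ru$, where $u_i>0$ for all $i\in T'$.*

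*Proof.* The form $q$ has integer coefficients and is not positive definite, so $q(x)\le0$ for some nonzero $x\in\mathbb Z^n$. Replacing each $x_i$ by $|x_i|$ does not increase $q(x)$. We can therefore choose a nonzero $u\in\mathbb Z_{\ge0}^n$ with $q(u)\le 0$ and with $s=\sum u_i$ as small as possible.

We have $s\ge3$, because $q(e_i)$ and $q(e_i+e_j)$ are positive. The support $T'$ of $u$ is connected by minimality, since $q(u)$ is the sum of the contributions of its components.

For $i\in T'$, minimality gives $q(u-e_i)\ge1$. By (2), this says $(Au)_i\le q(u)$. Hence

$$2q(u)=\sum_{i\in T'}u_i(Au)_i\le s\,q(u).$$

Since $s\ge 3$ and $q(u)\le0$, this forces $q(u)=0$, and then $(Au)_i=0$ for all $i\in T'$. So $A'u=0$, that is, $\sum_{j\sim i}u_j=2u_i$ for $i\in T'$. Expanding the squares now verifies that

$$q'(x)=\frac12\sum_{\text{edges }ij\text{ of }T'}u_iu_j\Big(\frac{x_i}{u_i}-\frac{x_j}{u_j}\Big)^2 .$$

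Thus $q'\ge 0$. As $T'$ is connected, $q'$ vanishes only on $\mathbb Ru$, so $\ker A'=\mathbb Ru$. ∎

**Lemma 2 (a line of Hopf bands).** *Let $T$ be a tree for which $q$ is positive semidefinite and $\ker A=\mathbb Ru$ with $u\neq0$. Then some line $v+\mathbb Ru$ contains infinitely many elements of $C_1(S_T)$.*

*Proof.* Since $A$ is symmetric, its image is $u^\perp$. As $u^\top Eu=q(u)=0$, there is $y\in\mathbb R^n$ with $Ay=Eu$. By (3), $(I+M)y=u$ and $(I+M)u=0$. Therefore

$$(-M)^ky=y-ku\qquad(k\ge0).$$

So the orbit of $y$ is unbounded, and by linearity so is the orbit of some core $e_j\in C_1(S_T)$. By (b), the set $C_1(S_T)$ is infinite.

For $x\in C_1(S_T)$ and every $i$, formula (2) gives $0\le q(x\pm e_i)=2\pm(Ax)_i$. Hence the integer vector $Ax$ takes only finitely many values on $C_1(S_T)$. One value is taken infinitely often, and its preimage under $A$ is a line parallel to $u$. ∎

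**Lemma 3 (the invariant).** *For any tree $T$, the quadratic form*

$$Q(x)=q(x+Mx)$$

*is constant on the orbits of $M$. If $u\in\mathbb R^n$ is such that $Au$ is nonzero and has no positive entry, then $Q(u)>0$.*

*Proof.* By (b), $Q(Mx)=q\big(M(x+Mx)\big)=Q(x)$.

Put $z=Au$ and $w=u+Mu$. Then $Ew=z$ by (3). All products $z_iz_j$ are nonnegative, so (1) gives

$$Q(u)=w^\top Ew=z^\top w=z^\top E^{-1}z\ \ge\ z^\top z>0. \qquad ∎$$

**Proof of the Theorem.** If $T$ is spherical, then $C_1(S_T)$ consists of lattice points on the ellipsoid $q=1$, so it is finite.

Otherwise take $T'$ and $u$ from Lemma 1, with $u$ extended by zero. By Lemma 2 applied to $T'$, together with (c), some line $L=v+\mathbb Ru$ contains infinitely many elements of $C_1(S_T)$. This proves part 1.

Now let $T$ be hyperbolic. Then $T'\ne T$, because $q'$ is semidefinite. We have

$$(Au)_i=0\quad(i\in T'),\qquad (Au)_i=-\sum_{j\sim i}u_j\le0\quad(i\notin T').$$

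Since $T$ is connected, some vertex outside $T'$ is adjacent to $T'$, and there the inequality is strict. Lemma 3 gives $Q(u)>0$.

So $t\mapsto Q(v+tu)$ is a polynomial of degree two, with leading coefficient $Q(u)$, and it takes each value at most twice. As $Q$ is constant on orbits, each orbit meets $L$ at most twice. The infinite set $L\cap C_1(S_T)$ therefore meets infinitely many orbits. This proves part 2. ∎

## 4. An example with disconnected boundary

Let $T$ be the star with centre $0$ and leaves $1,\dots,5$, plumbed so that $N_{0j}=1$ for every leaf $j$. The intersection form $V-V^\top$ has nullity four, so $\partial S_T$ has five components.

Take $T'$ on the vertices $0,\dots,4$, and $u=(2,1,1,1,1,0)$. Formula (3) for $T'$ shows that its monodromy $M'$ satisfies $M'e_0=-e_0-u$ and $M'u=-u$. Reversing the orientation of a curve preserves $C_1$, so all the classes

$$x_k=(-M')^ke_0=(2k+1,k,k,k,k,0),\qquad k\ge0,$$

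belong to $C_1(S_T)$. Here $Ax_k=(2,-1,-1,-1,-1,-2k-1)$ and $E^{-1}=I+N$, which gives

$$Q(x_k)=(Ax_k)^\top E^{-1}(Ax_k)=4k^2-1 .$$

Thus no two of these classes lie in the same orbit of the monodromy of $S_T$.

## 5. Sources and scope

The statement of Lemma 1 is part of the classical theory of Coxeter graphs [Hu, Ch. 2]. Its proof adapts the minimal-vector argument from the theory of integral quadratic forms, associated with Ovsienko (see [Ri, Ch. 1]). The sum-of-squares identity is also standard.

The matrix $-M$ is a Coxeter transformation. That it has infinite order in the affine case goes back to A'Campo [AC] and Howlett [Ho], and its Jordan block is used for Hopf plumbings in [M1, §5]. It is likewise classical that an affine root system is finite modulo its null root. For the orbits of Coxeter transformations on affine roots, see [DR] and [RS]. None of these results is assumed above.

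Besides its main theorem, [M2] shows that $C_1(S_T)=q^{-1}(1)$ for spherical trees, and it asks whether the number of orbits is finite for every affine tree. We do not use the first statement, and we do not address the question.
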